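# Approximation Algorithms for Hierarchically and Periodically Specified Problems Without Shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marathe, Hunt, Stearns and Radhakrishnan proved that, for several graph and satisfiability problems, a performance guarantee $\rho$ for ordinary instances yields a guarantee $(1+\epsilon)\rho$ for level-restricted hierarchical and narrow periodic specifications. In particular, planar instances have polynomial time approximation schemes. We prove this theorem by one short induction. A cell of the specification is either small enough to be solved directly, or has so large an optimum that its own vertices hardly matter. The same argument covers both kinds of specification, and both maximization and minimization. It also makes the reduction polynomial in $1/\epsilon$.

## 1. Introduction and motivation

Large circuits and other regular designs are usually described by saying how copies of a few modules fit together. A hierarchical specification builds each module from earlier ones. A periodic specification repeats one module along a line. In both cases the object can be exponentially larger than its description, and problems such as independent set become PSPACE-hard [6, 10].

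Marathe, Hunt, Stearns and Radhakrishnan [10] showed that this compression costs almost nothing in approximability, provided that edges span a bounded number of levels. Their proof cuts the hierarchy into bands, tries every offset of the bands, and shows that some offset is good. We show that no offsets are needed: it suffices to stop the recursion when the pieces become small.

## 2. Summary of results

Throughout, $k\ge1$ is fixed and $\Pi$ is one of the six problems treated in [10]:

- maximum independent set;
- minimum vertex cover;
- minimum edge dominating set;
- maximum partition into triangles, that is, finding the most vertex-disjoint triangles;
- maximum cut;
- MAX SAT($\mathbf S$), for a fixed finite set $\mathbf S$ of finite arity Boolean relations.

The input $\Gamma$ is a $k$-level-restricted L-specification or a $k$-narrow 1-FPN-specification. We prove both parts of the main theorem of [10].

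(i) If $\Pi$ has a polynomial time algorithm with guarantee $\rho$ on ordinary instances, then for every $\epsilon>0$ it has one with guarantee $(1+\epsilon)\rho$ on such specifications (Theorem 7.5).

(ii) On planar instances so specified, $\Pi$ has a polynomial time approximation scheme, or PTAS (Theorem 7.6).

Our running time in (i) is polynomial in $|\Gamma|$ and $1/\epsilon$, whereas the hierarchical algorithm of [10] has $1/\epsilon$ in the exponent. For planar independent set, our argument needs no level restriction and runs in cubic time (Theorem 7.7). Elsewhere we do not optimize the polynomial. In particular, we do not pursue the remark in [10] that the periodic schemes can run in linear time.

### 2.1. The meaning of approximation for succinct inputs

A feasible solution is *$\alpha$-approximate*, where $\alpha\ge1$, if its value is at least $\mathrm{opt}/\alpha$ (maximization) or at most $\alpha\cdot\mathrm{opt}$ (minimization). Solutions may be exponentially long, so we follow [10] and solve four problems for one and the same solution.

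1. **Construction:** produce a succinct specification of it.
2. **Size:** compute its value.
3. **Query:** decide whether it contains a given element.
4. **Output:** print it.

The first three take polynomial time. After polynomial preprocessing, the fourth takes polynomial space and a number of steps linear in the size of the expanded instance, where a step handles one vertex name.

The rest of the paper proceeds as follows. Section 3 discusses earlier work, §§4–6 give definitions, §7 contains the proofs, and §8 concludes.

## 3. Related research

The proof in [10] adapts Baker's shifting technique [1] to the hierarchy tree by means of partial expansions. It deletes levels for independent set, overlaps levels for vertex cover, and removes clauses and redistributes variables for satisfiability. It then passes from one level to $k$ levels, and gives a second algorithm for periodic inputs. Related schemes for geometric graphs appear in [4]. We know of no earlier proof of the theorem that avoids shifting.

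The ingredients of our proof are classical. Lipton and Tarjan [7] approximate planar independent set by removing separators until the pieces are small, and charging the loss against a lower bound on the optimum. We use their idea with the separators that the specification itself supplies. Processing each cell once, from the bottom up, is the method of Lengauer and Wanke [5]. Marathe, Hunt and Ravi [9] used that method to obtain constant-factor approximations for unrestricted L-specifications, and our handling of edges between pins is theirs. Discarding vertices that lie in no edge, or in no triangle, is a standard kernelization rule. More recently, Lohrey, Maneth and Schmid [8] explored bounded neighborhoods in compressed graphs to enumerate answers to first-order queries.

## 4. The L-specifications

**Definition 4.1.** An *L-specification* is a sequence $\Gamma=(G_1,\dots,G_n)$ of graphs, called *cells*. Each vertex of a cell is a *pin*, an *explicit vertex* or a *nonterminal*. Pins and explicit vertices are *terminals*. A nonterminal of $G_i$ has a type $G_j$ with $j<i$. Its neighbors are terminals, matched bijectively with the pins of $G_j$.

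The *expansion* $E_i$ arises from $G_i$ by replacing each nonterminal of type $G_j$ by a fresh copy of $E_j$, whose pins are identified with the matching terminals. Parallel edges are merged. The specified graph is $G=E_n$.

We regard any pins of $G_n$ as explicit, discard unused cells, and write $N$ for the total number of vertices in the cells. The *hierarchy tree* has a node for each copy of a cell made in the expansion. Its root is $G_n$, and the children of a node correspond to its nonterminals. Every vertex of $G$ is explicit in exactly one node, its *owner*.

**Definition 4.2.** $\Gamma$ is *$k$-level-restricted* if, for every edge of $G$, the owners of its ends coincide or one is an ancestor of the other at distance at most $k$.

## 5. 1-FPN-specifications

**Definition 5.1.** A *$k$-narrow 1-FPN-specification* consists of a directed graph $(U,F)$ with edge weights in $\{0,\dots,k\}$, and an integer $m\ge0$ written in binary. The specified graph $G$ has *layers* $\{u(p):u\in U\}$ for $0\le p\le m$. An edge $(u,v)\in F$ of weight $t$ joins $u(p)$ to $v(p+t)$ whenever both exist. As above, $G$ is taken to be simple.

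## 6. Other preliminaries

A clause of an $\mathbf S$-formula applies a relation of $\mathbf S$ to distinct variables. As in [10], a formula is specified through its bipartite incidence graph, and it is planar if that graph is. Clause vertices are labeled by relations and edges by argument positions. A clause vertex that lacks one of its variables is ignored. This convention applies in induced subgraphs, and to periodic clauses that overrun layer $m$.

Every instance is now a graph, and every solution is a set of vertices, edges or triangles. A cut is given by one of its sides, and an assignment by its true variables. For all six problems, values and optima add over disjoint unions.

We use the following results on ordinary instances, only for the planar statements. They are needed in any proof of (ii), since an ordinary instance is a specification with one cell.

**Theorem 6.1.** On explicitly given planar instances, independent set, vertex cover, edge dominating set and partition into triangles each have a PTAS [1], as does MAX SAT($\mathbf S$) [3]. Maximum cut is solvable in polynomial time [2]. The scheme for independent set takes linear time for each fixed accuracy [1].

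## 7. Approximation algorithms

### 7.1. The basic technique: A size threshold

The algorithm sees a specification only through the following structure.

A *decomposition* of $G$ is a sequence $H_1,\dots,H_n=G$ of graphs, each isomorphic to an induced subgraph of $G$, with sets $X_i\subseteq V(H_i)$ such that

$$H_i-X_i\ \text{ is a disjoint union of copies of graphs } H_j \text{ with } j<i .$$

These copies are the *parts* of $H_i$. A vertex of $H_i$ is named by the sequence of parts that leads to it, followed by an element of some $X_j$.

The decomposition has *width at most $s$* if $s$ bounds $n$, every $|X_i|$, the total number of parts of $H_1,\dots,H_n$, and the maximum degree of $G$. It is *effective* if, in time polynomial in $|\Gamma|$, we can list the sets $X_i$, the types of the parts, and the edges of $H_i$ at any named vertex.

**Lemma 7.1.** Both kinds of specification have effective decompositions of width polynomial in $|\Gamma|$.

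*Proof.* **L-specifications.** Let $H_i$ be $E_i$ without its pins, and let $X_i$ consist of the explicit vertices of $G_i$. The copies substituted into $G_i$ are attached only at terminals of $G_i$. Hence $H_i-X_i$ is a disjoint union with one part for each nonterminal. Since every cell is used, each $H_i$ occurs as an induced subgraph of $G$.

A node of the hierarchy tree has at most $N$ children and owns at most $N$ vertices. The neighbors of a vertex are owned within distance $k$ of its owner. So there are at most $s=(N+2)^{k+1}$ candidates, and we can list them.

It remains to test adjacency. For $i=1,\dots,n$, join two terminals of $G_i$ whenever they match adjacent pins of one of its nonterminals. This changes no expansion. An edge between two pins is now repeated in the parent node, so every edge $uv$ of $G$ appears in the owner of $u$ or of $v$. We inspect these two cells, following their pins upward to see which vertices they stand for.

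**1-FPN-specifications.** Let $P(\ell)$ be the graph on $\ell$ consecutive layers, so that $G=P(m+1)$. If $\ell<k$, let $X$ contain all its vertices. Otherwise let $p$ be the largest number of the form $k2^j$, $j\ge 0$, with $p\le\ell$, and let $X$ consist of layers $p-k,\dots,p-1$. No edge jumps over $X$, so the parts are $P(p-k)$ and $P(\ell-p)$.

A length $k2^j-k$ with $j\ge1$ splits into two lengths $k2^{j-1}-k$, and always $\ell-p<\ell/2$. So only $O(\log(m+2))$ lengths arise, and we list them in increasing order. We have $|X|\le k|U|$, and degrees are at most $2|F|$. Names convert to and from coordinates $u(p)$ by adding and subtracting offsets, and neighbors are read off from $F$. ∎

We measure a graph by counting the objects that matter for $\Pi$, which we call its *witnesses*.

| Problem | Witness |
|---|---|
| independent set | a vertex |
| vertex cover, edge dominating set, cut | an edge |
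| partition into triangles | a triangle |
| MAX SAT($\mathbf S$) | a clause with a nonempty relation, together with all its variables |

A witness is connected, has diameter at most 2, and has at most $r$ vertices, where $r$ depends only on $\Pi$. The witnesses of an induced subgraph are exactly the witnesses contained in it. If degrees are at most $s$, where $s\ge1$, each vertex lies in at most $s^2$ witnesses.

Finally, for $X\subseteq V(H)$ define the *repair* $R(H,X)$. For vertex cover, it is the set of vertices of $X$ that are not isolated in $H$. For edge dominating set, it is the set of edges meeting $X$. For the four maximization problems, it is empty.

### 7.2. The algorithm

**Algorithm THRESHOLD**

**Input:** An effective decomposition of width at most $s$, a number $0<\epsilon\le1$, and an algorithm $\mathcal A$ with guarantee $\rho$ on ordinary instances.

**Output:** A succinctly stored solution $Y_n$ for $G$.

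Put $\delta=\epsilon/(2n)$ and $T=4rs^6/\delta$. For $i=1,\dots,n$:

1. List the set $W_i$ of witnesses of $H_i$ that meet $X_i$, by searching to distance 2 from $X_i$. Every other witness lies in a single part. So the number of witnesses of $H_i$ is $w_i=|W_i|+\sum w_j$, summed over its parts.
2. If $w_i\le T$, call $H_i$ *small*. Its parts are small too, so list its witnesses from $W_i$ and their lists. Let $K_i$ be the subgraph induced by the union of these witnesses, and put $Y_i=\mathcal A(K_i)$.
3. Otherwise call $H_i$ *large*. Let $Y_i$ consist of $R(H_i,X_i)$ and a copy of $Y_j$ in each part of type $H_j$. Store the copies as pointers.

### 7.3. Analysis and performance guarantee

We need two facts: many witnesses force a large optimum, and a set that meets few witnesses costs little to ignore.

**Lemma 7.2.** If $H$ has $w$ witnesses and degrees at most $s$, where $s\ge1$, then $\mathrm{opt}(H)\ge w/(2rs^3)$.

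*Proof.* Say that two witnesses *touch* if they share a vertex or are joined by an edge. A witness touches at most $r(s+1)s^2\le 2rs^3$ witnesses, itself included. So a greedy choice gives at least $w/(2rs^3)$ witnesses, no two of which touch.

For the maximization problems, these can all be chosen, cut or satisfied at once. For the minimization problems they form an induced matching, and no vertex covers, nor edge dominates, two of its edges. ∎

**Lemma 7.3.** Let $X\subseteq V(H)$ meet $b$ witnesses, where $2b\le\eta\cdot\mathrm{opt}(H)$ and $0\le\eta<1$. If $Y$ is $\alpha$-approximate for $H-X$, then $Y\cup R(H,X)$ is $\alpha/(1-\eta)$-approximate for $H$.

*Proof.* In a maximization problem, the value of a solution counts witnesses: chosen vertices, chosen triangles, cut edges or satisfied clauses. Restricting an optimal solution to $H-X$ therefore loses at most $b$. Also, $Y$ is feasible in $H$ with no smaller value. That value is at least
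$$(\mathrm{opt}(H)-b)/\alpha\ \ge\ (1-\eta)\,\mathrm{opt}(H)/\alpha .$$

In a minimization problem, $\mathrm{opt}(H-X)\le\mathrm{opt}(H)$. For vertex cover, restrict an optimal cover. For edge dominating set, replace each chosen edge $xu$ with $x\in X$ and $u\notin X$ by an edge of $H-X$ at $u$, if there is one, and drop all remaining chosen edges that meet $X$. The repair has at most $2b$ elements and covers or dominates every edge meeting $X$. So $Y\cup R(H,X)$ is feasible, and its size is at most
$$(\alpha+\eta)\,\mathrm{opt}(H)\ \le\ \alpha\,\mathrm{opt}(H)/(1-\eta).\qquad∎$$

**Lemma 7.4.** Each $Y_i$ is $\rho/(1-\delta)^i$-approximate for $H_i$.

*Proof.* We use induction on $i$. Suppose $H_i$ is small. The vertices outside $K_i$ meet no witness, and their repair is empty. By Lemma 7.3 with $\eta=0$, the solution $Y_i$ is $\rho$-approximate for $H_i$.

Suppose $H_i$ is large. By induction, the solutions in the parts together are $\rho/(1-\delta)^{i-1}$-approximate for $H_i-X_i$. Since $|W_i|\le s^2|X_i|\le s^3$, Lemma 7.2 gives
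$$\delta\cdot\mathrm{opt}(H_i)\ \ge\ \frac{\delta T}{2rs^3}\ =\ 2s^3\ \ge\ 2|W_i| .$$
Now apply Lemma 7.3 with $\eta=\delta$. ∎

**Theorem 7.5.** Let $\mathcal C$ be a class of instances closed under taking induced subgraphs (for formulas, subformulas), such as all instances or all planar instances. Suppose $\Pi$ has a polynomial time algorithm $\mathcal A$ with guarantee $\rho$ on explicitly given members of $\mathcal C$. Then, for every $\epsilon>0$, it has an algorithm with guarantee $(1+\epsilon)\rho$ on members of $\mathcal C$ given by $k$-level-restricted L-specifications or $k$-narrow 1-FPN-specifications. The running time is polynomial in $|\Gamma|$ and $1/\epsilon$.

*Proof.* We may assume $\epsilon\le1$. Run THRESHOLD on the decomposition of Lemma 7.1. Each $K_i$ is an induced subgraph or a subformula of the input, so it belongs to $\mathcal C$. By Lemma 7.4 the guarantee is
$$\frac{\rho}{(1-\delta)^n}\ \le\ \frac{\rho}{1-\epsilon/2}\ \le\ (1+\epsilon)\rho .$$

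Step 1 explores $O(s^3)$ vertices, and the repair is read off from $W_i$. Each $H_i$ has fewer than $(s+1)^i$ vertices, so the counts $w_i$ have polynomially many bits. There are at most $n$ calls to $\mathcal A$, each on at most $rT=O(s^7/\epsilon)$ vertices. The four problems of §2.1 are solved from the stored data in §7.4. ∎

The guarantee $\rho$ may be any nondecreasing function of the size of the expanded instance, because no $K_i$ is larger than that instance.

**Theorem 7.6.** For both kinds of specification, each problem $\Pi$ has a PTAS on planar instances.

*Proof.* For $\epsilon\le1$, Theorem 6.1 supplies $\mathcal A$ with $\rho=1+\epsilon/3$. Apply Theorem 7.5 with $\epsilon/3$, and note that $(1+\epsilon/3)^2\le1+\epsilon$. ∎

### 7.4. Specification of the solution and the query problem

**Construction.** The stored data already form an L-specification of $Y_n$, with no pins. If $H_i$ is small, cell $i$ lists $Y_i$. If $H_i$ is large, cell $i$ lists the repair and has a nonterminal for each part.

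**Query.** Look for the element in the list of the current cell, and answer yes if it is there. Otherwise, if the cell is large and the element lies within one part, continue in that part. In every other case, answer no.

**Size.** For small $H_i$, evaluate $Y_i$ on $K_i$. For large $H_i$, add up the values in the parts. For cut and MAX SAT($\mathbf S$), then add the number of members of $W_i$ that are cut or satisfied, which queries determine. For the other problems, add $|R(H_i,X_i)|$. Nothing is counted twice, since the added objects meet $X_i$.

**Output.** Traverse the specification of $Y_n$ depth first, printing the lists. This uses polynomial space and prints each element once. The visited copies of a given large $H_i$ are disjoint, and each has more than $T/s^2\ge s$ vertices. So there are at most $|V(G)|/s$ of them. Since $H_1,\dots,H_n$ have at most $s$ parts in total, the traversal enters at most $|V(G)|$ parts.

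**Remark.** For a periodic input, the same solution can also be written periodically. If $G$ has no witness, the solution is empty. Otherwise let $q$ be the largest number $k2^j$ for which $P(q-k)$ has at most $T$ witnesses. Taking $s\ge k|U|$, we see that $P(k)$ has at most $s^3\le T$ witnesses, so $q\ge2k$. A witness spans at most $2k+1$ layers, so counting its translates gives $q\le T+3k$.

The recursion of Lemma 7.1 cuts all but fewer than $2q$ final layers into blocks, each consisting of a small $P(q-k)$ followed by $k$ separator layers. A repair depends only on its separator and the $k$ layers on either side. Hence all blocks, except possibly the last, receive translates of one set. The solution is therefore one repeated block and a tail, both of polynomial size.

### 7.5. Extension to unrestricted specifications

The level restriction served only to bound degrees and to list neighbors. Planar independent set needs neither.

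**Theorem 7.7.** Maximum independent set has a PTAS on planar graphs given by arbitrary L-specifications. For fixed $\epsilon$, the size of the solution is computed in time $O(N^3)$.

*Proof.* Define $H_i$ and $X_i$ as in Lemma 7.1, let $\mathcal A$ be Baker's scheme, and use the threshold $T=10N/\delta$. Here $W_i=X_i$, $w_i=|V(H_i)|$, and all repairs are empty. Planar graphs are 5-colorable, so a large $H_i$ satisfies
$$\delta\cdot\mathrm{opt}(H_i)\ \ge\ \delta T/5\ =\ 2N\ \ge\ 2|W_i| .$$
This is the inequality needed in Lemma 7.4, and the guarantee follows as in Theorems 7.5 and 7.6.

For small $H_i$, build $E_i$ by substituting the stored expansions of the earlier cells, and delete its pins to get $K_i=H_i$. For fixed $\epsilon$, the substituted graphs have at most $T+N^2=O(N^2)$ vertices in total, pins included. They are planar, so they have $O(N^2)$ edges. Merging parallel edges by bucket sort and running $\mathcal A$ thus take $O(N^2)$ time per cell. The counts and values need $O(N)$ additions of $O(N\log N)$-bit numbers in all. ∎

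## 8. Conclusions

### 8.1. Summary

Both kinds of specification provide a recursive family of separators of polynomial size in a graph of polynomial degree. Each piece then either reduces to an instance of polynomial size, or has an optimum against which its separator is negligible. This one dichotomy replaces the partial expansions, the shifted runs, the averaging over offsets and the separate periodic algorithm of [10].

### 8.2. Open problems

1. For which of the other five problems can the level restriction be dropped on planar instances?
2. For L-specifications, the exponent of our running time grows with $k$. Can it be made independent of $k$ for all six problems?

## References

[1] B. S. Baker, *Approximation algorithms for NP-complete problems on planar graphs*, J. ACM, 41 (1994), pp. 153–180.

[2] F. O. Hadlock, *Finding a maximum cut of a planar graph in polynomial time*, SIAM J. Comput., 4 (1975), pp. 221–225.

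[3] H. B. Hunt III, M. V. Marathe, V. Radhakrishnan, S. S. Ravi, D. J. Rosenkrantz and R. E. Stearns, *Approximation schemes using L-reductions*, Proc. 14th FSTTCS, 1994, pp. 342–353.

[4] H. B. Hunt III, M. V. Marathe, V. Radhakrishnan, S. S. Ravi, D. J. Rosenkrantz and R. E. Stearns, *A unified approach to approximation schemes for NP- and PSPACE-hard problems for geometric graphs*, Proc. 2nd ESA, 1994, pp. 424–435.

[5] T. Lengauer and E. Wanke, *Efficient solution of connectivity problems on hierarchically defined graphs*, SIAM J. Comput., 17 (1988), pp. 1063–1080.

[6] T. Lengauer and K. W. Wagner, *The correlation between the complexities of the nonhierarchical and hierarchical versions of graph problems*, J. Comput. System Sci., 44 (1992), pp. 63–93.

[7] R. J. Lipton and R. E. Tarjan, *Applications of a planar separator theorem*, SIAM J. Comput., 9 (1980), pp. 615–627.

[8] M. Lohrey, S. Maneth and M. L. Schmid, *FO-query enumeration over SLP-compressed structures of bounded degree*, Proc. 50th MFCS, 2025; arXiv:2506.19421.

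[9] M. V. Marathe, H. B. Hunt III and S. S. Ravi, *The complexity of approximating PSPACE-complete problems for hierarchical specifications*, Nordic J. Comput., 1 (1994), pp. 275–316; arXiv:math/9409225.

[10] M. V. Marathe, H. B. Hunt III, R. E. Stearns and V. Radhakrishnan, *Approximation algorithms for PSPACE-hard hierarchically and periodically specified problems*, SIAM J. Comput., 27 (1998), pp. 1237–1261; arXiv:cs/9809064.
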